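\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\area}{ar}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{GIT for polarized curves of degree $d>2g-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bini, Felici, Melo and Viviani described the semistable curves of genus $g$ and degree $d$ in $\PP^{d-g}$ when the slope $v=d/(2g-2)$ exceeds $2$. We treat all slopes $v>1$. A curve without certain subcurves, whose size is bounded in terms of $v$, is Chow semistable if and only if it is reduced, is embedded by a complete linear system and satisfies a generalized basic inequality. For integral curves with $d\ge 2g+8$ there are no exceptions: Hilbert and Chow semistability coincide and depend only on the singularities, and we find the exact range of slopes for each singularity. Finally, once the excluded subcurves are allowed, the slopes at which new types of points become semistable are dense in $[1,3/2]$.
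\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and related work}

Mumford \cite{Mum} and Gieseker \cite{Gie} obtained the moduli space of stable curves as a GIT quotient of a locus of pluricanonical curves. Allowing arbitrary polarizations leads to compactifications of the universal Jacobian. Caporaso \cite{Cap} found the Hilbert semistable curves of genus $g$ and degree $d\ge 10(2g-2)$ in $\PP^{d-g}$. Bini, Felici, Melo and Viviani \cite{BFMV} found the Hilbert and Chow semistable curves for $d>2(2g-2)$, assuming $g\ge3$ if $d\le 4(2g-2)$. Their answer consists of a list of singularities, the basic inequality for the multidegree, and conditions on elliptic tails. They ask what happens in lower degree.

Smooth curves are Chow stable as soon as $d\ge 2g+1$ \cite[Thm.~4.15]{Mum}, and Hassett and Hyeon \cite{HH} settled the bicanonical case. Li and Wang \cite{LW} verified the numerical criterion directly for nodal curves with $d\gg0$, by means of Newton polygons and linear programming. Jackson and Swinarski \cite{JS} used convex optimization to study unstable monomial curves. For canonically polarized curves, the order in which singularities should appear was predicted in \cite{AFS}, and Tasin and Viviani \cite{TV} proved restrictions of this kind for an intrinsic notion of stability.

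\subsection{The results}

Fix $g\ge2$ and $d>2g-2$, and put
\[
r=d-g,\qquad v=\frac{d}{2g-2},\qquad \kappa=\frac{v}{v-1}=\frac{d}{d-2g+2}.
\]
Let $\Hilb_d$ parametrize the subschemes $X\subset\PP^r$ with Hilbert polynomial $dm+1-g$. Write $L=\OO_X(1)$ and $V=H^0(\PP^r,\OO(1))$. We call $X$ \emph{completely embedded} if $V\to H^0(X,L)$ is bijective; this forces $H^1(X,L)=0$.

Our condition on $L$ says that the $\delta$-invariant of each singular point can be shared among its branches so that all components have slope $v$. Let $X$ be a reduced curve, let $R$ be its complete local ring at a point $p$, and let $\wt R=\prod_q\Bbbk[[t_q]]$ be the normalization, with any fixed choice of parameters. A \emph{gap set} at $p$ is a set of pairs $(q,n)$ such that the monomials $t_q^n$ form a basis of $\wt R/R$. A \emph{gap distribution} $\gamma=(\gamma_{q,n})$ on $X$ is the choice, at each $p$, of a convex combination of indicator functions of gap sets. For a component $C$, let $d_C$ be its degree, $\wt g_C$ the genus of its normalization $\wt C$, and $\Gamma_C=\sum_{q\in\wt C}\sum_n\gamma_{q,n}$. We say that $L$ is \emph{balanced} if some gap distribution satisfies, for every $C$,
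\begin{gather}
d_C=v\,(2\wt g_C-2+2\Gamma_C),\tag{B1}\label{B1}\\
\sum_{n<a}(a-n)\,\gamma_{q,n}\le \frac a2+\frac{a^2}{4v}\qquad\text{for all }q\in\wt C\text{ and all integers }1\le a\le d_C.\tag{B2}\label{B2}
\end{gather}
This is a finite system of linear conditions, depending only on the singularities, the genera and the multidegree. For nodal curves it is the basic inequality of \cite{Cap,BFMV} (Remark \ref{R:nodal}).

The role of elliptic tails is taken over by the following subcurves. A \emph{short tail} of $[X]\in\Hilb_d$ is a connected subcurve $Z$ of the support of the cycle of $X$ such that
\begin{enumerate}[(a)]
\item $Z$ meets the complementary subcurve in at most three points (possibly none);
\item $Z$ has positive arithmetic genus or contains a multiple component of the cycle;
\item $\deg Z\le 200v\kappa$, and each component of $Z$ has geometric genus at most $2\kappa+1$.
\end{enumerate}

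\begin{theoremalpha}\label{T:A}
Let $d>2g-2$ and let $[X]\in\Hilb_d$ have no short tails. The following are equivalent:
\begin{enumerate}[(i)]
\item $[X]$ is Chow semistable;
\item $X$ is a completely embedded reduced curve and $\OO_X(1)$ is balanced.
\end{enumerate}
In this case every point of $X$ has multiplicity at most three.
\end{theoremalpha}

For integral curves we can remove the hypothesis on tails and solve the system. Table \ref{Tab:v} lists the singularities that birationally dominate an ADE singularity. Here $A_n\vee A_0$ is the union of $A_n$ and a smooth branch transverse to its plane, and $E_n(1)$ is the endomorphism ring of the maximal ideal of $E_n$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c||l|c|}
\hline
$p$ & $v(p)$ & $p$ & $v(p)$\\ \hline
$A_{2k-1}$, $k\ge2$ & $k/(k-1)$ & $A_1$ & $\infty$\\
$A_{2k}$, $k\ge2$ & $(2k+1)^2/(4k^2-2)$ & $A_2$ & $4$\\
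$A_{2k-1}\vee A_0$, $k\ge1$ & $(2k+1)/2k$ & $E_6(1)$ & $4/3$\\
$A_{2k}\vee A_0$, $k\ge1$ & $(2k+1)/2k$ & $E_6$ & $9/7$\\
$D_{2k+2}$, $k\ge1$ & $(2k+1)/2k$ & $E_7(1)$, $E_7$ & $7/6$\\
$D_{2k+3}$, $k\ge1$ & $(2k^2+5k+4)/(2(k+1)^2)$ & $E_8(1)$, $E_8$ & $9/8$\\ \hline
\end{tabular}
\medskip
\caption{The threshold of each singularity.}\label{Tab:v}
\end{table}

\begin{theoremalpha}\label{T:B}
Let $d\ge 2g+8$ and let $[X]\in\Hilb_d$ be integral and non-degenerate. The following are equivalent:
\begin{enumerate}[(i)]
\item $[X]$ is Hilbert semistable;
\item $[X]$ is Chow semistable;
\item every singular point $p$ of $X$ occurs in Table \ref{Tab:v} and satisfies $v\le v(p)$.
\end{enumerate}
Moreover, $[X]$ is Chow stable if and only if (iii) holds with strict inequalities.
\end{theoremalpha}

The bounds $4$, $2$ and $25/14$ for $A_2$, $A_3$ and $A_4$ already appear in \cite{BFMV}. The local test behind $v(p)$ is the one that defines Mumford's flat multiplicity \cite[\S3]{Mum}; see also \cite{MS}. Theorem \ref{T:B} is false for $d=2g+3$ (Remark \ref{R:sharp}).

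One would like to go further and describe the whole semistable locus by a list that changes only at a discrete set of slopes, as in \cite{BFMV}. This is impossible. Let $G\subset\{2,3,\dots\}$ be finite and non-empty. A smooth point of $X$ has \emph{type $G$} if no linear form has vanishing order in $G$ there. Let $v(G)$ be the largest real number such that
\[
\sum_{n\in G,\ n<a}(a-n)\le \frac a2+\frac{a^2}{4v(G)}\qquad\text{for all integers }a\ge1.
\]

\begin{theoremalpha}\label{T:C}
Fix $G$ and a rational number $1<v\le 3/2$. For all $g\gg0$ such that $d=v(2g-2)$ is an integer, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Hilb_d$ contains a Chow semistable connected nodal curve which is not linearly normal and has a point of type $G$ on a component of degree at least $d/2$;
\item $v\le v(G)$.
\end{enumerate}
Every open subinterval of $[1,3/2]$ contains some $v(G)$.
\end{theoremalpha}

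In particular, the hypothesis of Theorem \ref{T:A} cannot be dropped for any $v\le3/2$. The only short tails of our examples have degree greater than $(3\kappa-5)/2$, so the bounds in (c) have the right order of growth as $v\to1$.

A word on the method. Instead of semistable replacement, which requires knowing a moduli space in advance, we use the numerical criterion directly. If $h^0$ is replaced by $\chi$ in that criterion, one gets a local problem whose linear programming dual is \eqref{B1}--\eqref{B2}. The main point is that, for a worst one-parameter subgroup, the neglected $H^1$ vanishes unless there is a short tail.

\subsection{Open problems}

We do not classify the semistable reducible or non-reduced curves with short tails, nor the polystable points. For reducible curves we do not decide which strictly Chow semistable points are Hilbert semistable. We do not know whether Theorem \ref{T:B} holds for $2g+4\le d\le 2g+7$.

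\subsection{Outline}

Section \ref{S:sing} bounds the singularities of balanced curves. Section \ref{S:GIT} rewrites the numerical criterion. Sections \ref{S:pot} and \ref{S:ss} prove the two implications of Theorem \ref{T:A}. Theorems \ref{T:B} and \ref{T:C} are proved in Sections \ref{S:int} and \ref{S:tails}.

\subsection*{Conventions}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. A \emph{curve} is a reduced projective scheme of pure dimension one, possibly disconnected. A subcurve $Z$ has degree $d_Z$, normalization $\wt Z$ and complementary subcurve $Z^c$, and $|Z\cap Z'|$ is the length of an intersection. For a torsion-free sheaf $F$, we denote by $F_Z$ its restriction to $Z$ modulo torsion and by $F^Z$ its largest subsheaf supported on $Z$. Hilbert stability refers to $m$-th Hilbert points with $m\gg0$. We write $x_+=\max(x,0)$ and
\[
\mu=\frac d{r+1}=\frac{2v}{2v-1}\in(1,2),\qquad \eta=1-\frac\mu2=\frac{\mu}{2\kappa}=\frac1{\kappa+1}.
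\]

\section{Singular curves}\label{S:sing}

This section collects the local results that we need. Let $p$ be a point of a curve $X$, with conductor $\mathfrak c=t^c\wt R$, branch multiplicities $m_q$ and $\delta_p=\dim\wt R/R$. For a vector $a=(a_q)$ with entries in $\mathbb N\cup\{\infty\}$, put
\[
I_p(a)=R\cap t^a\wt R,\qquad \ell_p(a)=\dim R/I_p(a),\qquad \delta_p(a)=\dim \wt R/(R+t^a\wt R),
\]
where $t_q^\infty=0$. If $a$ is finite, then $\ell_p(a)+\delta_p(a)=|a|:=\sum a_q$.

\subsection{Balanced line bundles}

Given a gap distribution, set
\[
x_q(a)=\sum_{n<a}(1-\gamma_{q,n}),\qquad \beta_q(a)=\mu\sum_{j=1}^ax_q(j)-\frac{a^2}2 .
\]
Condition \eqref{B2} reads $\beta_q(a)\ge0$. The members of a gap set with $n<a_q$ span $\wt R/(R+t^a\wt R)$, so
\begin{equation}\label{E:gap}
\sum_q\sum_{n<a_q}\gamma_{q,n}\ge\delta_p(a);\qquad\text{for finite $a$, this says}\quad \sum_qx_q(a_q)\le \ell_p(a).
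\end{equation}
For any increasing chain of vectors $a$, some gap set gives equality along the whole chain: take a monomial basis of the smallest of the images of the $t^a\wt R$ in $\wt R/R$ and extend it step by step. Taking $a=\infty$ on a subcurve $Y$ and $a=0$ elsewhere, we also see that the total mass of $\gamma$ on the branches of $Y$ at $p$ is at least $\delta_p(Y)$, the $\delta$-invariant of $Y$.

\begin{rmk}\label{R:nodal}
At a node, $\gamma_{q,0}+\gamma_{q',0}=1$, and \eqref{B2} means that $f_q=v(2\gamma_{q,0}-1)$ lies in $[-\frac12,\frac12]$. If $X$ is nodal, \eqref{B1} becomes $d_C-v\deg_C\omega_X=\sum_{q\in\wt C}f_q$. By the max-flow min-cut theorem, such a flow exists exactly when $|d_Z-v\deg_Z\omega_X|\le|Z\cap Z^c|/2$ for all subcurves $Z$.
\end{rmk}

\begin{lemma}\label{L:bounds}
Suppose that $L$ is ample and balanced.
\begin{enumerate}[(i)]
\item Every point $p$ has multiplicity at most $3$ and $\delta_p\le10\kappa$.
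\item If $Z_1,Z_2$ are subcurves without common components, then $|Z_1\cap Z_2|\le 6d_{Z_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{B1}, $\Gamma_C\le1+d_C/2v$. Hence $x_q(j)\ge j-\Gamma_C\ge(j-1)/\mu$ for $j>d_C$. Together with \eqref{B2} and the monotonicity of $x_q$, this gives, for all $a\ge0$,
\begin{equation}\label{E:x}
x_q(a)\ge\frac a{2\mu},\qquad \sum_{j=1}^ax_q(j)\ge\frac{a(a-1)}{2\mu}.
\end{equation}

(i) As $\ell_p((m_q))=1$, we get $\sum m_q\le2\mu<4$ from \eqref{E:gap} and \eqref{E:x}. Let $Q$ be a set of branches at $p$ of total multiplicity at least $2$, and let $m_Q$ be the vector equal to $m_q$ on $Q$ and to $0$ elsewhere. By \eqref{E:gap},
\begin{equation}\label{E:contact}
\sum_{q\in Q}\frac1{m_q}\sum_{i=1}^{Km_q}x_q(i)\le\sum_{j=1}^K\ell_p(jm_Q).
\end{equation}
If $\ell_p(jm_Q)=j$ for all $j\le K$, then \eqref{E:x} yields $2(K-1)\le\mu(K+1)$, that is, $K\le K_0:=2\kappa+1$.

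If $Q$ has multiplicity $2$, we may take $K$ to be its $\delta$-invariant. So all double points formed by branches at $p$ have $\delta\le K_0$, and three smooth branches have $\delta_p\le3K_0$. A smooth branch meets a branch $y^2=x^{2k+1}$ in a curvilinear subscheme of the latter. Such a subscheme has length at most $2k+1$, so here $\delta_p\le3K_0+1$. The semigroup of a unibranch triple point contains $3$ and an integer $n\le3K_0+2$ prime to $3$, so $\delta_p\le n-1\le 3K_0+1$. Finally, $3K_0+1\le10\kappa$.

(ii) At $p\in Z_1\cap Z_2$, let $a_q=\infty$ on $Z_2$, let $a_q$ be the order of the ideal of $Z_2$ for $q$ on $Z_1$, and let $a_q=0$ otherwise. Then $\delta_p(a)\ge\sum_{q\in\wt Z_1}a_q\ge|Z_1\cap Z_2|_p$. By \eqref{E:gap} and \eqref{E:x}, the mass of $\gamma$ on $Z_2$ at $p$ is at least $\sum_{q\in\wt Z_1}x_q(a_q)\ge|Z_1\cap Z_2|_p/4$. The total mass on $Z_2$ is at most $\sum_{C\subset Z_2}(1+d_C/2)\le3d_{Z_2}/2$.
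\end{proof}

\subsection{The defect of an ideal}

Let $I$ be a torsion-free $R$-module of rank one, and let $y\in I$ generate $I\wt R$. The \emph{defect} of $I$ is $\eps(I)=\dim I/y\End(I)$.

\begin{lemma}\label{L:defect}
\begin{enumerate}[(i)]
\item If $R$ has multiplicity at most $2$, then $\eps(I)=0$.
\item Let $I=I_p(a)$ with $a$ finite, and write $I\wt R=t^n\wt R$. If $I\supset\mathfrak c$, then $\dim\End(I)/R\ge\ell_p(a)$ and $\eps(I)\le|n|-2\ell_p(a)$. If $I\not\supset\mathfrak c$ and $R$ has multiplicity $3$, then $\eps(I)=0$.
\end{enumerate}
\end{lemma}

Part (i) goes back to Bass \cite{Bass}. The first half of (ii) is close to the results of \cite{DMS} on integrally closed ideals containing the conductor.

\begin{proof}
(i) For a general $z$ in the maximal ideal, $\wt R/\Bbbk[[z]]$ is a cyclic $\Bbbk[[z]]$-module. So $y^{-1}I=\Bbbk[[z]]+z^i\wt R$ for some $i$. This is a ring, hence equal to $\End(I)$.

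(ii) Note that $I=I_p(n)$. Suppose $I\supset\mathfrak c$, so that $n\le c$, and go from $0$ to $n$ by adding unit vectors $e_q$. The ideal $I_p(\cdot)$ drops at exactly $\ell_p(a)$ steps $n'\to n'+e_q$. At such a step, choose $f\in I_p(n')$ with $\ord_qf=n'_q$, and put $z=t^{c-n'-e_q}$. Then $zI_p(n'+e_q)\subset\mathfrak c\subset I$, while $zf\notin R$ because $t_q^{c_q-1}\notin R$. Thus the elements $z$ lie in $\End(I)$. They are independent modulo $R$, as one sees on multiplying a relation by the $f$ of the last step that occurs in it. The bound on $\eps(I)$ now follows from
\[
|n|=\dim\End(I)/y\End(I)=\dim\End(I)/R+\ell_p(a)+\eps(I).
\]
If $I\not\supset\mathfrak c$, then $n_q>c_q$ for some $q$, and $t_q^{n_q}\Bbbk[[t_q]]$ is a direct summand of $I$. The other branches have total multiplicity at most $2$, so (i) applies.
\end{proof}

\section{Preliminaries on GIT}\label{S:GIT}

\subsection{The numerical criterion}

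We encode one-parameter subgroups by their Newton polygons.

\begin{defi}
A \emph{weighting} $\phi$ of a curve $X$ consists of a \emph{level} $b_C\in[0,1]$ for each component $C$ and a convex non-increasing function $\phi_q\colon[0,\infty)\to[0,1]$ for each $q\in\wt C$. We require $\phi_q$ to be affine between consecutive integers, eventually equal to $b_C$, and constant for all but finitely many $q$. Put
\[
a_q(\lambda)=\#\{n\in\mathbb N:\phi_q(n)>\lambda\}\in\mathbb N\cup\{\infty\},
\]
and let $E_\lambda\subset L$ be the sheaf of sections of order at least $a_q(\lambda)$ at every $q$. We call $q$ \emph{active} if $\phi_q$ is not constant, and $\phi$ \emph{admissible} if $\sum_{q\in\wt C}a_q(b_C)\le d_C$ for all $C$. The \emph{area} of $\phi$ is
\[
\area(\phi)=\sum_C\Big(d_Cb_C+\sum_{q\in\wt C}\area_q\Big),\qquad
\area_q=\int_0^\infty(\phi_q-b_C)=\int_{b_C}^1\big(a_q(\lambda)-\tfrac12\big)_+\,d\lambda .
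\]
\end{defi}

To \emph{raise $C$ to level $s$} is to replace $\phi_q(n)$ by $\max(\phi_q(n),s)$ for $q\in\wt C$ and $n\in\mathbb N$. This adds $\int_{b_C}^s\big(d_C-\sum_q(a_q-\frac12)_+\big)$ to the area. Consequently,
\begin{equation}\label{E:mono}
\text{if $\phi$ is admissible, $\phi'\ge\phi$ and $\phi'\neq\phi$, then }\area(\phi')>\area(\phi).
\end{equation}
For $\lambda\ge b_C$ let $D_q(\lambda)=\min\{x\ge0:\phi_q(x)\le\lambda\}$. This function is convex and $a_q=\lceil D_q\rceil$. On each interval where $a_q$ is constant and positive, $a_q-D_q$ increases linearly from $0$ to $1$. Hence
\begin{equation}\label{E:round}
\int_{b_C}^s\big(a_q-\tfrac12\big)_+\le\int_{b_C}^sD_q\qquad\text{for all }s\ge b_C.
\end{equation}

Normalize the weights of a one-parameter subgroup $\rho$ to lie in $[0,1]$, and let $V_\lambda\subset V$ be spanned by the coordinates of weight at most $\lambda$. The sum of the weights is $w=\int_0^1\codim V_\lambda$. The \emph{weighting of the filtration} $V_\lambda$ is the largest weighting such that $\phi_q(\ord_q\sigma)\le\lambda$ whenever $\sigma\in V_\lambda$ has finite order at $q$. It is admissible, and $V_\lambda\subset H^0(E_\lambda)$.

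\begin{fact}\label{F:HM}
A point $[X]\in\Hilb_d$ is Chow semistable (resp.\ stable) if and only if $\area(\phi)\le\mu w$ (resp.\ $<$) for every non-trivial filtration. Here $\phi$ is the weighting that the filtration induces on the support of the cycle, and the term of each component in $\area(\phi)$ is counted with its multiplicity.
\end{fact}

This is Mumford's criterion $e_\rho\le2\mu w$ \cite[Thm.~2.9]{Mum}. The multiplicity $e_\rho$ is additive in the cycle and can be computed on the normalization \cite[\S2]{Mum}, where it equals $2\area(\phi)$ by \cite[\S2]{LW}. Real weights may be allowed because the Chow weight is rational and piecewise linear on each torus.

\subsection{Optimal weightings}

Let $X$ be a completely embedded curve. Define
\[
\Phi(\phi)=\area(\phi)-\mu\int_0^1\codim H^0(E_\lambda)\,d\lambda,\qquad
\Phi^\chi(\phi)=\area(\phi)-\mu\int_0^1\chi(L/E_\lambda)\,d\lambda ,
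\]
so that $\Phi=\Phi^\chi+\mu\int_0^1h^1(E_\lambda)$. An admissible weighting is \emph{optimal} if it maximizes $\Phi$ among admissible weightings.

\begin{lemma}\label{L:opt}
Optimal weightings exist, and an optimal $\phi$ is the weighting of the filtration $H^0(E_\lambda)$. The curve $X$ is Chow semistable (resp.\ stable) if and only if $\Phi\le0$ (resp.\ $<0$) on all non-constant admissible weightings.
\end{lemma}

\begin{proof}
An admissible weighting involves a divisor of degree at most $d$, and there are finitely many possibilities for the numbers of conditions imposed by its subdivisors together with subcurves. So the values of $\Phi$ are those of finitely many continuous functions on compact polytopes, and the maximum exists.

If $\phi$ is admissible and $\phi'$ is the weighting of the filtration $H^0(E_\lambda)$, then $\phi'\ge\phi$. By \eqref{E:mono}, $\Phi(\phi)\le\area(\phi')-\mu w$, strictly unless $\phi'=\phi$. Conversely, any filtration $V_\lambda$ with weighting $\phi'$ has $\area(\phi')-\mu w\le\Phi(\phi')$, strictly unless $V_\lambda=H^0(E'_\lambda)$. The remaining assertions follow from these two inequalities and Fact \ref{F:HM}.
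\end{proof}

In particular, for optimal $\phi$, the space $H^0(E_{b_C})$ does not vanish identically on $C$, and $\phi_q(0)$ has the same value on all branches through a given point.

Any weighting can be written as $\phi_q(n)=b_C+\sum_{a\ge1}\pi_{q,a}(a-n)_+$ with $\pi_{q,a}\ge0$. For a gap distribution $\gamma$, put
\[
\Phi_\gamma(\phi)=\sum_Cb_C\big(d_C-\mu(d_C+1-\wt g_C-\Gamma_C)\big)-\sum_{q,a}\pi_{q,a}\beta_q(a).
\]
The coefficient of $b_C$ vanishes exactly when \eqref{B1} holds. Comparing with the normalization gives
\[
\chi(L/E_\lambda)=\sum_{b_C>\lambda}(d_C+1-\wt g_C)+\sum_{b_C\le\lambda}\ \sum_{q\in\wt C}a_q(\lambda)-\sum_p\delta_p(a(\lambda)).
\]
Integrating, and using \eqref{E:gap} together with its equality case, we find
\begin{equation}\label{E:min}
\Phi^\chi(\phi)=\min_\gamma\Phi_\gamma(\phi).
\end{equation}

\begin{prop}\label{P:dual}
The bundle $L$ is balanced if and only if $\Phi^\chi\le0$ on admissible weightings. In particular, it is balanced if $X$ is Chow semistable.
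\end{prop}

\begin{proof}
The direct implication is \eqref{E:min}. For the converse, let $\mathcal K$ be the polytope of weightings that are constant at smooth points and have $a_q(b_C)\le d_C$ for each $q\in\wt C$. We first show that $\Phi^\chi\le0$ on $\mathcal K$.

Let $\phi\in\mathcal K$, and put $u(\lambda)=d_C-\sum_{q\in\wt C}a_q(\lambda)$. If $u(b_C)<0$, raise $C$ to the first level $s$ with $u(s)\ge0$. On $[b_C,s)$ we have $u\le-1$, at least two of the $a_q$ are positive, and $\chi((E_\lambda)_C)\le u+1$. So $\Phi^\chi$ changes by at least $\int_{b_C}^s(1-\mu)(u+1)\ge0$. Doing this for each $C$ produces an admissible weighting, which proves the claim.

By \eqref{E:min} and the minimax theorem, a single $\gamma$ has $\Phi_\gamma\le0$ on $\mathcal K$. The coefficients of the $\pi_{q,a}$ give \eqref{B2}. The coefficients of the $b_C$ are non-positive with sum $d-\mu(r+1)=0$, which gives \eqref{B1}.
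\end{proof}

\section{Potential stability}\label{S:pot}

Here we prove the implication (i)$\Rightarrow$(ii) of Theorem \ref{T:A}, starting with a form of Clifford's inequality that will also serve later. Its proof combines minimal special subcurves, as in \cite{CFHR}, with the bilinear argument of \cite[Appendix]{EKS}.

Let $F$ be a torsion-free sheaf of rank one on a curve $Y$. Let $\wt F$ be the line bundle that it generates on $\wt Y$, and let $\eps(F)$ be the sum of the defects of its stalks. We call $F$ \emph{minimally special} if $H^1(F)\neq0$ but $H^1(F_Z)=0$ for all $Z\subsetneq Y$.

\begin{lemma}\label{L:Cliff}
Suppose that $\wt F$ has non-negative degree on every component.
\begin{enumerate}[(i)]
\item If $F$ is minimally special, then $Y$ is connected and $2h^0(F)\le\deg\wt F+\eps(F)+2$. If also $h^0(F)>0$, then $Y$ has positive arithmetic genus.
\item If $Y$ has $j$ components and at most triple points, and $\chi(F^W)<0$ for every non-empty subcurve $W$, then $2h^0(F)\le\deg\wt F+\eps(F)+2j$.
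\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $F$ as a sheaf on $Y'=\operatorname{Spec}\mathcal End(F)$. By duality and minimality, every non-zero map $F\to\omega_{Y'}$ is injective; in particular $Y'$ is connected. We may assume $h^0(F)>0$. The pairing $H^0(F)\times\operatorname{Hom}(F,\omega_{Y'})\to H^0(\omega_{Y'})$ has no zero divisors, so Hopf's lemma gives
\[
0<h^0(F)+h^1(F)-1\le h^0(\omega_{Y'})=1-\chi(\OO_{Y'}).
\]
It remains to note that $\chi(F)-\chi(\OO_{Y'})=\deg\wt F+\eps(F)$.

(ii) Every non-zero $F^W$ has $H^1\neq0$. Choose a minimally special quotient $F_{Y_1}$ of $F$, pass to the kernel, and repeat. This filters $F$ with at most $j$ minimally special quotients $F_i$, on subcurves $Y_i$ that partition the components. We have $\deg\wt F_i\le\deg_{Y_i}\wt F$. At a triple point of $Y_i$ the sheaves $F_i$ and $F$ agree, and elsewhere $F_i$ has no defect by Lemma \ref{L:defect}(i). Now add the inequalities (i), discarding the $F_i$ without sections.
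\end{proof}

\begin{prop}\label{P:pot}
A Chow semistable $[X]\in\Hilb_d$ without short tails is a completely embedded curve, and $L$ is balanced.
\end{prop}

\begin{proof}
Let $Y$ be the support of the cycle and $Z_0\subset Y$ a subcurve, spanning a linear space of dimension $h-1$. Let $Z$ be the union of the components in this space, $u$ the degree of the part of the cycle supported on $Z$, and $\nu$ the number of points of $Z\cap Z^c$. Give weight $0$ to the forms vanishing on $Z_0$ and weight $1$ to a complement. Fact \ref{F:HM} yields
\[
u+\nu/2\le\mu h .
\]
For $Z_0=Y$, this shows that $Y$ is non-degenerate. For a component $Z_0=C$, it gives $d_C<2h$, whence $\wt g_C\le d_C+1$ by Castelnuovo's bound.

Suppose that $Z_0$ is a multiple component, or that $L|_{Z_0}$ is minimally special. In both cases $h\le u/2+1$, so $\eta u+\nu/2\le\mu$. Then $\nu\le3$ and $u\le2\kappa$, and the connected component of $Z$ containing $Z_0$ is a short tail. Therefore $X$ is generically reduced along $Y$ and $H^1(Y,L)=0$. The ideal $\mathcal N$ of $Y$ in $X$ has finite length, and
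\[
r+1\le h^0(Y,L)=\chi(Y,L)=r+1-\operatorname{length}\mathcal N .
\]
So $X=Y$ is completely embedded, and Proposition \ref{P:dual} applies.
\end{proof}

\section{Semistable points}\label{S:ss}

In this section $X$ is a completely embedded curve, $L$ is balanced and $\phi$ is optimal. We draw consequences from the fact that raising a subcurve cannot increase $\Phi$.

\subsection{Raising a subcurve}

Let $Y$ be a subcurve whose components all have the same level $b<1$, and let $T\subset Y\setminus Y^c$ be finite. For $\lambda\in[b,1]$, with $q$ running over the points of $\wt Y$ \emph{not} above $T$, put
\begin{gather*}
u(\lambda)=d_Y-\sum_qa_q(\lambda),\qquad \bar u(\lambda)=d_Y-\sum_qD_q(\lambda),\qquad \nu(\lambda)=\#\{q:a_q(\lambda)>0\},\\
\ell_T(\lambda)=\sum_{p\in T}\ell_p(a(\lambda)),\qquad
H(\lambda)=\dim\operatorname{Im}\big(H^0(E_\lambda)\to H^0(Y,L)\big)+\ell_T(\lambda).
\end{gather*}
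The function $\bar u$ is continuous and concave, with $0\le u\le\bar u$, $\bar u(b)=u(b)$ and $\bar u(1)=d_Y$.

\begin{lemma}\label{L:raise}
Let $b<s\le1$ and $\theta=(1-s)/(1-b)$. Define $\phi'$ by raising $Y$ to level $s$, except that $\phi'_q=1-\theta(1-\phi_q)$ above $T$. Then $\phi'$ is admissible and
\[
\Phi(\phi')-\Phi(\phi)\ge\int_b^s\big(u+\tfrac\nu2-\mu H\big).
\]
\end{lemma}

\begin{proof}
Admissibility is clear. Let $\area_T$ be the sum of the $\area_q$ above $T$. The area changes by $\int_b^s(u+\nu/2)-(1-\theta)\area_T$. The codimension of $H^0(E_\lambda)$ is unchanged for $\lambda<b$, grows by $H-\ell_T$ on $[b,s)$, and grows by at most $\ell'_T-\ell_T$ on $[s,1]$. Since $\int_s^1\ell'_T=\theta\int_b^1\ell_T$, its integral grows by at most $\int_b^sH-(1-\theta)\int_b^1\ell_T$. Finally, \eqref{E:gap} and \eqref{B2} give $\mu\int_b^1\ell_T-\area_T\ge\sum\pi_{q,a}\beta_q(a)\ge0$, the sum being over the branches above $T$.
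\end{proof}

\begin{coro}\label{C:window}
If $s>b$ and $H\le u/2+j$ on $[b,s)$, then $\bar u(s)\le(4j-\nu(s))\kappa$.
\end{coro}

\begin{proof}
The integrand in Lemma \ref{L:raise} is at least $\eta(u+\nu/2)+\mu\nu(s)/4-\mu j$. By \eqref{E:round} and concavity, the mean of $u+\nu/2$ on $[b,s]$ is at least $\bar u(s)/2$. The integral is non-positive by optimality, and $\mu=2\kappa\eta$.
\end{proof}

\subsection{Special subcurves}

Suppose now that $H^1(E_\lambda)\ne0$ for some $\lambda$, and let $b<1$ be the least such value. For $\lambda$ slightly smaller than $b$ we have $H^1(E_b/E_\lambda)\neq0$. Modulo torsion, $E_b/E_\lambda$ is the restriction of $E_b$ to the components of level $b$. So there is a subcurve $Z_0$ of level $b$ such that $(E_b)_{Z_0}$ is minimally special.

Let $Z\supset Z_0$ be the largest connected subcurve of level $b$ such that every section of $E_b$ vanishing on $Z_0$ vanishes on $Z$. Let $T$ be the set of triple points $p$ of $Z_0$ with $I_p(a(b))\supset\mathfrak c$. By Lemma \ref{L:bounds}, no triple point of $Z_0$ lies on $Z_0^c$. Let $P$ be the set of active points of $\wt Z$ not above $T$, and let $\nu'$ be the number of points of $Z\cap Z^c$ at which no branch of $Z$ is active.

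\begin{lemma}\label{L:three}
The curve $Z$ has positive arithmetic genus, and the function $u$ of the pair $(Z,T)$ satisfies
\[
\eta\,u(b)+\tfrac12(\#P+\nu')\le\mu .
\]
In particular $u(b)\le2\kappa$ and $\#P+\nu'\le3$.
\end{lemma}

\begin{proof}
The sheaf $F=(E_b)_{Z_0}$ has a section that vanishes on no component. By Lemma \ref{L:defect} and admissibility, $\deg\wt F+\eps(F)\le u(b)-2\ell_T(b)$. So Lemma \ref{L:Cliff}(i) and the definition of $Z$ give the assertion on the genus and $H(b)\le u(b)/2+1$.

Take $\phi'$ as in Lemma \ref{L:raise}, with $s-b$ small. At each of the $\nu'$ points choose a branch $q$ of $Z^c$, lying on a component $C$. Then $\phi'_q(0)=\phi_q(0)=b$; replace this one value by $s$. This adds $(s-b)/2$ to the area. It changes no sheaf $E'_\lambda$, because for $\lambda<s$ their sections already vanish on $Z$. The result is admissible. Indeed, if $b_C<b$ then $a_q(b_C)$ is unchanged. If $b_C=b$, then by maximality of $Z$ some section of $E_b$ vanishes on $Z$ but not on $C$, and its divisor on $\wt C$ dominates the new orders. Optimality now gives $u(b)+\frac12(\#P+\nu')\le\mu H(b)$.
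\end{proof}

\begin{prop}\label{P:short}
The subcurve $Z$ is a short tail.
\end{prop}

\begin{proof}
Conditions (a) and (b) follow from Lemma \ref{L:three}. Note that $\bar u(b)\le2\kappa$ for every pair $(Y,T')$ with $Y\subset Z$ and $T'\subset T$.

Suppose that a component $C\subset Z$ has $\wt g_C>2\kappa+1$, and consider the pair $(C,\emptyset)$. As $d_C\ge2\wt g_C-2$ by \eqref{B1}, there is $s>b$ with $\bar u(s)=2\wt g_C-2>4\kappa$. Clifford's theorem and Riemann--Roch on $\wt C$ give $H\le u/2+1$ on $[b,s)$, contradicting Corollary \ref{C:window}.

It remains to bound the degree. Let $\Sigma$ be the union of $Z\cap Z^c$ and the image of $P$, so that $\#\Sigma\le3$. Let $Z_1$ be the union of the (at most three) components carrying a point of $P$, and $Z_2$ the rest of $Z$. By admissibility and Lemma \ref{L:three},
\begin{equation}\label{E:small}
d_{Z_2}\le2\kappa,\qquad \sum_{q\text{ above }T}a_q(b)\le2\kappa .
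\end{equation}
For $Y\subset Z_1$ let $\wh Y$ be its normalization at $\Sigma$, and put $\psi(Y)=-\chi(\OO_{\wh Y})$.

\smallskip
\emph{Claim: $\psi(Z_1)\le48\kappa$.} Choose $Y\subset Z_1$ maximizing $\psi(Y)-16\kappa\cdot\#\{\text{components of }Y\}$. If the claim fails, then $Y\neq\emptyset$ and
\[
\psi(Y)-\psi(Y')\ge16\kappa\qquad\text{for all }Y'\subsetneq Y.
\]
In particular $d_Y\ge2v\psi(Y)\ge32\kappa$, by \eqref{B1} and \eqref{E:gap}. Consider the pair $(Y,T')$ with $T'=T\setminus Y^c$, and choose $s$ with $\bar u(s)=13\kappa$.

For $\lambda\in[b,s)$, let $M$ be the line bundle $L(-\sum_{q\in P}a_q(\lambda)q)$ on $\wh Y$, and let $F\subset M$ be the sheaf of sections of order at least $a_q(\lambda)$ above $T$. The image of $H^0(E_\lambda)$ lies in $H^0(F)$, so $\wt F$ and $M$ have non-negative degree on each component. By \eqref{E:small}, $\deg M\le u(\lambda)+2\kappa\le15\kappa$. Hence, for every non-empty $W\subset Y$,
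\[
\chi(F^W)\le\chi(M^W)=\deg_WM-\psi(Y)+\psi(\overline{Y\setminus W})<0 .
\]
Lemmas \ref{L:Cliff}(ii) and \ref{L:defect} give $H\le u/2+3$. Corollary \ref{C:window} then gives $\bar u(s)\le12\kappa$, a contradiction. The claim is proved.

\smallskip
The mass of $\gamma$ on $Z_1$ is at most $10\kappa$ at each point of $\Sigma$. At any other point $p$ of $Z_1$ it is at most $\delta_p-\delta_p(Z_2)=\delta_p(Z_1)+|Z_1\cap Z_2|_p$. By \eqref{B1}, Lemma \ref{L:bounds}(ii) and \eqref{E:small},
\[
d_Z\le2v\big(\psi(Z_1)+30\kappa+12\kappa\big)+2\kappa\le200v\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Proposition \ref{P:pot} gives (i)$\Rightarrow$(ii). Assume (ii) and let $\phi$ be optimal. By Proposition \ref{P:short}, all the $H^1(E_\lambda)$ vanish. So $\Phi(\phi)=\Phi^\chi(\phi)\le0$ by Proposition \ref{P:dual}, and $X$ is Chow semistable by Lemma \ref{L:opt}. The last assertion is Lemma \ref{L:bounds}(i).
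\end{proof}

\begin{rmk}
If $X$ is semistable, every admissible weighting with $\Phi=0$ is optimal. So a semistable curve without short tails is Chow stable exactly when $\Phi^\chi<0$ on all non-constant admissible weightings. It is then also Hilbert stable \cite[\S4]{BFMV}.
\end{rmk}

\section{Integral curves}\label{S:int}

This section proves Theorem \ref{T:B}. Let $X$ be integral and non-degenerate, with $d\ge2g+8$. Then $H^1(X,L)=0$, so $X$ is completely embedded, and \eqref{B1} holds for every gap distribution. For $v>2$ the theorem is contained in \cite[Theorems A--E]{BFMV} and the accompanying description of the stable points. We therefore assume $v\le2$, that is, $\kappa\ge2$.

\subsection{The thresholds}

\begin{fact}[Greuel--Kn\"orrer \cite{GK}]\label{F:GK}
A curve singularity $(R,\mathfrak m)$ occurs in Table \ref{Tab:v} if and only if it has multiplicity at most $3$ and $\mathfrak m(\wt R/R)$ is a cyclic $R$-module.
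\end{fact}

The second condition is automatic for double points, and for triple points it says that $\ell_p((2m_q))\ge3$. If $\ell_p((2m_q))=2$ at a triple point, then \eqref{B2} and \eqref{E:contact} with $K=2$ give $6/\mu\le3$, which is false. So if $L$ is balanced, all the singularities of $X$ occur in Table \ref{Tab:v}.

Each of these singularities is of the form $Y$ or $Y\cup\Lambda$. Here $\Lambda$ is a smooth branch, and $Y$ is either a monomial branch or $A_{2k-1}$; let $j\in\{1,2\}$ be the number of branches of $Y$. The ring is graded, with the parameters of $Y$ in degree $1$ and that of $\Lambda$ in degree $\omega$. Put $i=|Y\cap\Lambda|$. These data are listed in Table \ref{Tab:data}. Define
\[
S(a)=\sum_{n<a}(a-n)\dim(\OO_Y)_n,\qquad U(a)=a+2\sum_{0<n<i}(a-n\omega)_+,
\]
with $i=0$ and $U=0$ if $\Lambda$ is absent. Put $\mu_p=2v(p)/(2v(p)-1)$ and
\[
f(a)=2\mu_pS(a)-ja^2-U(a).
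\]

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$p$ & $Y$ & $i$ & $\omega$ & $a_0$ & $f(a_0+1)$\\ \hline
$A_{2k-1}$, $k\ge2$ & $A_{2k-1}$ & $0$ & & $k$ & $2(k-1)/(k+1)$\\
$A_2$ & $A_2$ & $0$ & & $4$ & $1/7$\\
$A_{2k}$, $k\ge2$ & $A_{2k}$ & $0$ & & $2k+1$ & $(k^2-k-1)/(k+1)^2$\\
$A_{2k-1}\vee A_0$ & $A_{2k-1}$ & $1$ & $k$ & $k$ & $(3k+1)/(k+1)$\\
$A_{2k}\vee A_0$ & $A_{2k}$ & $1$ & $2k+1$ & $2k+1$ & $2k/(k+1)$\\
$D_4$ & $A_1$ & $2$ & $1$ & $2$ & $2$\\
$D_{2k+2}$, $k\ge2$ & $A_{2k-1}$ & $2$ & $k$ & $k$ & $(k-1)/(k+1)$\\
$D_{2k+3}$ & $A_{2k}$ & $2$ & $2k+1$ & $2k+2$ & $2k(k+1)/(k^2+3k+3)$\\
$E_6(1)$ & $\langle3,4,5\rangle$ & $0$ & & $4$ & $3/5$\\
$E_6$ & $\langle3,4\rangle$ & $0$ & & $6$ & $1/11$\\
$E_7(1)$; $E_7$ & $A_2$ & $2$; $3$ & $2$ & $3$ & $1/2$\\
$E_8(1)$; $E_8$ & $\langle3,5,7\rangle$; $\langle3,5\rangle$ & $0$ & & $6$ & $7/5$\\ \hline
\end{tabular}
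\medskip
\caption{Graded models of the singularities other than the node.}\label{Tab:data}
\end{table}

In every row,
\begin{equation}\label{E:f}
f\ge0,\qquad f(a_0)=0,\qquad f(a)>0\ \text{ for }a>a_0 .
\end{equation}
Indeed, $2S(a)=a(a+1)+(a-k)_+(a-k+1)$ for $Y=A_{2k-1}$. For $Y=A_{2k}$, we have $S(a)=\lfloor(a+1)^2/4\rfloor$ if $a\le2k+1$ and $S(a)=\binom{a+1}2-ka+k^2$ if $a\ge2k$. In the first eight rows, these formulas show that $(ja^2+U(a))/2S(a)$ is non-decreasing up to $a_0$, where it equals $\mu_p$, and that $f$ is convex from $a_0$ on. The last column then gives \eqref{E:f}. In type $E$, one evaluates $f(1),\dots,f(9)$; one has $f(9)>f(8)$, and $f$ is convex from $8$ on.

\begin{lemma}\label{L:local}
Let $p$ be a singular point of $X$ occurring in Table \ref{Tab:v}.
\begin{enumerate}[(i)]
\item If $v\le v(p)$, there is a gap distribution at $p$ with $\beta_q(a)\ge0$ for all $q$ and all $a\ge1$. Equality requires $v=v(p)$, together with $a\le a_0$ on $Y$ and $a\le i$ on $\Lambda$.
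\item If $v>v(p)$ (resp.\ $v=v(p)$), then $X$ is not Chow semistable (resp.\ not Chow stable).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a node take $\gamma_{q,0}=1/2$. In the other cases, consider in a given degree the monomials on $Y$ and the monomials $t_\Lambda^n$ with $n<i$. In the graded normal forms, any subset of these of the right cardinality is a basis of that degree of $\wt R/R$. We may therefore give $1-\gamma$ any values in $[0,1]$ on these monomials whose sum is the dimension of $\OO_Y$ in that degree. Assign $1/2\mu_p$ to $t_\Lambda^0$ and $1/\mu_p$ to $t_\Lambda^n$ for $0<n<i$, and share the remainder equally among the branches of $Y$.

On $\Lambda$, the sum $\sum_{l\le a}x_q(l)$ equals $a^2/2\mu_p$ for $a\le i$ and is larger for $a>i$. On $Y$ it equals $(a^2+f(a)/j)/2\mu_p$. Conclude by \eqref{E:f} and $\mu\ge\mu_p$.

(ii) Take level $0$, and put $a_0\phi_q(n)=(a_0-n)_+$ on $Y$ and $a_0\phi_q(n)=(a_0-n\omega)_+$ on $\Lambda$. This weighting is admissible, as $ja_0+i\le2\delta_p+2\le d$. The map $R\to\OO_Y$ is bijective in degrees below $a_0$, so $a_0\Phi^\chi(\phi)=(\mu_p-\mu)S(a_0)$. Now use $\Phi\ge\Phi^\chi$.
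\end{proof}

\subsection{Proof of Theorem \ref{T:B}}

The implication (i)$\Rightarrow$(ii) is general \cite[\S4]{BFMV}. The implication (ii)$\Rightarrow$(iii) and its stable version follow from Proposition \ref{P:dual}, Fact \ref{F:GK} and Lemma \ref{L:local}(ii). Assume (iii), and let $\gamma$ be given by Lemma \ref{L:local}(i). Then $L$ is balanced, and Table \ref{Tab:v} shows that $\delta_p\le\kappa$ for all $p$.

\smallskip
\emph{Step 1: $H^1(E_\lambda)=0$ for every optimal weighting.} Otherwise Lemma \ref{L:three} applies, with $Z=X$. For $\lambda\ge b$, normalize $X$ at the images of the $\nu(\lambda)$ points counted by $\nu$. The resulting curve has genus $\wh g(\lambda)\ge g-\nu(\lambda)\kappa$. Define $F\subset M$ on it as in the proof of Proposition \ref{P:short}. If $H^1(F)\neq0$, then $H\le u/2+1$ by Lemmas \ref{L:Cliff}(i) and \ref{L:defect}. If $H^1(F)=0$, then $H\le u+1-\wh g$. So $H\le u/2+1$ whenever $u\le2\wh g$.

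Let $s\ge b$ be least with $u(s)>2\wh g(s)$, and put $n=\nu(s)\le3$. Then $u(s)\le(4-n)\kappa$, by Corollary \ref{C:window} if $s>b$ and by Lemma \ref{L:three} if $s=b$. Hence $2g+1\le(4+n)\kappa$. On the other hand, $d\ge2g+8$ gives $10\kappa\le2g+8$. So $(6-n)\kappa\le7$. For $n\le2$ this contradicts $\kappa\ge2$. For $n=3$, Lemma \ref{L:three} gives $\mu\ge3/2$, that is, $\kappa\ge3$, again a contradiction.

Thus $\Phi=\Phi^\chi\le\Phi_\gamma\le0$ at every optimal weighting. If all the inequalities in (iii) are strict, then $\Phi_\gamma<0$ on non-constant weightings. This proves (ii) and the assertion on stability.

\smallskip
To prove (i), it suffices to consider a one-parameter subgroup with $e_\rho=2\mu w$. We scale its weights to be non-negative integers with minimum $0$, and scale its weighting $\phi$ likewise. Then $\phi$ is optimal, $V_\lambda=H^0(E_\lambda)$ and $\Phi_\gamma(\phi)=0$. In particular $\beta_q(a_q(0))=0$ for every active $q$.

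\smallskip
\emph{Step 2: $H^1(JE_\lambda)=0$ for all $\lambda\ge0$ and all ideals $J\subset\OO_X$ of colength at most $2$.} It is enough to treat $E=E_0$. Put $\mathcal A=\mathcal End(E)$ and $a=a(0)$. If $H^1(JE)\neq0$, then $JE$ embeds in the dualizing sheaf of $\mathcal A$. So $\chi(JE)\le-\chi(\mathcal A)$, which reads
\[
d-2g+2\le\dim E/JE+\sum_p\big(\ell_p(a)-\dim\mathcal A_p/\OO_p\big).
\]
By Lemma \ref{L:defect}, the term of $p$ is non-positive if $I_p(a)\supset\mathfrak c$. By Lemma \ref{L:local}(i) and Table \ref{Tab:data}, the only other possibility is that $p$ is $A_{2k}$ with $k\ge2$, $A_{2k}\vee A_0$, $E_6(1)$ or $E_8(1)$, and $a=c+e_q$ with $q$ on $Y$. The term is then $|a|-2\delta_p$, which equals $1$ for $A_{2k}$ and $0$ in the other three cases.

Since $\dim E/JE\le6$ and $d-2g+2\ge10$, some $A_{2k}$ is active. Then $v=v(A_{2k})$, a value that occurs nowhere else in Table \ref{Tab:v}. So all active points are of this type, and $d-2g+2\le4+g/k$. Here $\kappa=k+\frac{k+1}{4k+3}<k+\frac12$, so the identity $2g-2=(d-2g+2)(\kappa-1)$ gives $g/k<(d-2g+2)/2$. Hence $d-2g+2<8$, a contradiction.

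\smallskip
\emph{Step 3: the Hilbert weight.} Define an ideal $\mathcal I$ on $X\times\mathbb A^1$ by $\mathcal IL=\bigoplus_\lambda t^\lambda E_\lambda$. It has colength $w$. By Step 2, the sheaves $\mathcal IL$ and $\mathfrak m_p\mathcal IL$, for $p\in X$, are globally generated. The first fact realizes the blow-up of $\mathcal I$ inside $X\times\PP^r\times\mathbb A^1$. By the second, each non-empty fibre of its projection to $\PP^r\times\mathbb A^1$ is a reduced point. So the blow-up is the degeneration of $X$ defined by $\rho$, and for $m\gg0$ the minimal weight $W(m)$ of a monomial basis of $H^0(L^m)$ is the colength of $\mathcal I^m$.

We now argue as Northcott does in \cite{Nor}. At each point of its cosupport choose a minimal reduction $\mathcal Q$ of $\mathcal I$. It is generated by a regular sequence, and the total colength of $\mathcal Q$ is $e_\rho$. Therefore
\[
W(m)\le\dim\OO/\mathcal Q^{m-1}\mathcal I=e_\rho\binom m2+wm=\frac w{r+1}\,m(dm+1-g).
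\]
This is the numerical criterion for Hilbert semistability \cite[\S4]{BFMV}. \qed

\begin{rmk}\label{R:sharp}
Let $X$ be obtained from a smooth curve of genus $2$ by creating singularities $A_{10}$ at two distinct conjugate points $q,q'$, and let $L$ pull back to $\OO(14q+13q')$. Then $g=12$, $d=27=2g+3$ and $v=27/22<121/98=v(A_{10})$. Take $\phi_q(n)=(14-n)_+$ and $\phi_{q'}(n)=(13-n)_+$, up to scale. The area is $365/2$. The integral of the codimension is at most $S(14)+S(13)-h^1(\OO)-h^1(\OO(q+q'))=60+51-2-1=108$. As $108\mu=729/4<365/2$, the curve is Chow unstable.
\end{rmk}

\section{Curves with short tails}\label{S:tails}

We prove Theorem \ref{T:C} by attaching canonical curves to a projected curve. The canonical curves are special, and this makes room for the projection. Let $1<v\le3/2$. Choose $h\ge3$ with $\frac3{4h+4}<\eta\le\frac3{4h}$, and put
\[
\tau=\mu h-(2h-2)=2-2\eta h\in[\tfrac12,\mu].
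\]
Let $K$ be a smooth canonical curve of genus $h$, without hyperflexes if $h=3$, and let $p\in K$.

\begin{lemma}\label{L:can}
Every filtration of $H^0(\omega_K)$ satisfies $\area(\phi)+\tau\phi_p(0)\le\mu w$.
\end{lemma}

\begin{proof}
The inequality is invariant under translation, so let the weights be $w_0\ge\dots\ge w_{h-1}=0$. By Clifford's theorem, the base divisor of a subspace of codimension $l$ has degree at most $e_l$, where $(e_0,\dots,e_{h-1})=(0,1,3,\dots,2h-5,2h-2)$. The convex function $\psi(x)=\min\{\lambda\ge0:\sum_qD_q(\lambda)\le x\}$ therefore satisfies $\psi(e_l)\le w_l$. Also $\int\psi=\area(\phi)$ and $\phi_p(0)\le\psi(0)$.

For $h\ge4$ we show that $\int\psi+\tau\psi(0)\le\mu\sum_l\psi(e_l)$. Interpolating linearly at the $e_l$ reduces this to $\psi=(e_l-x)_+$. For $1\le l\le h-2$ and for $l=h-1$, the inequality becomes, respectively,
\[
4\eta\big(h-1+(l-1)(2h-l-2)\big)\ge1\qquad\text{and}\qquad\eta(h^2-2h+2)\ge1 .
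\]
Both follow from $\eta>3/(4h+4)$.

For $h=3$, interpolation gives $2\area(\phi)\le w_0+4w_1$. At most one $q$ has $\phi_q(0)>w_1$, and it has $a_q(0)\le3$, so also $2\area(\phi)\le3w_0+w_1$. Using the smaller bound and $\phi_p(0)\le w_0$, it suffices to check $(w_0,w_1)=(1,0),(3,2),(1,1)$. These require $\mu\le7/4$, $\mu\le13/8$ and $\mu\le2$, and here $\mu<13/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
(i)$\Rightarrow$(ii). If $v>v(G)$, there is an $a$, independent of $g$, with $a^2/2>\mu\sum_{n\notin G}(a-n)_+$. Give a form $\sigma$ the weight $(a-\ord_q\sigma)_+/a$, where $q$ is the point of type $G$. For $d\ge2a$ the area is at least $a/2$ by \eqref{E:mono}, while $\mu w<a/2$. So the curve is unstable.

(ii)$\Rightarrow$(i). Put $l=\#G$ and $n_1=1+\max G$. Let $Y$ be a smooth curve of genus $g_Y=g-lh$, with a line bundle of degree $d_Y=d-l(2h-2)$ and distinct points $q_0,p_1,\dots,p_l$. Let $V_Y$ be the space of sections whose Taylor coefficients at $q_0$ with index in $G$ vanish, for a fixed parameter and trivialization. For $g\gg0$ it has codimension $l$ and is very ample. Attach a copy $K_i$ of $(K,p)$ at each $p_i$, and embed the resulting nodal curve $X$ by the sections that lie in $V_Y$ on $Y$ and in $H^0(\omega_{K_i})$ on $K_i$. They form a space of dimension $r+1$, while $h^0(X,L)=r+1+l$. It remains to prove semistability.

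A filtration $V_\lambda$ has images on $Y$ and on the $K_i$, with total weights $w_Y$ and $w_{K_i}$. Put $z_i=\phi_{p_i}(0)$. For $\lambda\ge z_i$ the point $p_i$ is not a base point of $V_\lambda$, so gluing there imposes a condition. Hence $w\ge w_Y+\sum_i(w_{K_i}-z_i)$. By Lemma \ref{L:can}, it is enough to show
\begin{equation}\label{E:main}
\mu w_Y-\area(\phi|_Y)-(\mu-\tau)\sum_iz_i\ge0 .
\end{equation}
Since $d_Y+l(\mu-\tau)=\mu\dim V_Y$, we may translate the weights on $V_Y$ so that $Y$ has level $0$. Define $u$, $\bar u$ and $\nu$ as for the pair $(Y,\emptyset)$ in Section \ref{S:ss}, and let $s$ be least with $u(s)\ge2g_Y+n_1$. Write the left side of \eqref{E:main} as an integral over $\lambda\in[0,1]$.

For $\lambda\ge s$, Riemann--Roch shows that the codimension in $V_Y$ is at least $\sum_qa_q(\lambda)-\#\{n\in G:n<a_{q_0}(\lambda)\}$. Decompose each sequence $(\phi_q(n)-s)_+$ into the sequences $(a-n)_+$. The integral over $[s,1]$ is then non-negative, because
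\[
\frac{a^2}2\le\mu\sum_{n\notin G}(a-n)_+\qquad\text{and}\qquad\frac{a^2}2+(\mu-\tau)a\le\mu\frac{a(a+1)}2 .
\]
The first inequality is (ii), and the second follows from $\tau\ge1/2$.

For $\lambda<s$, the image of $V_\lambda$ in $V_Y$ has dimension at most $u/2+1+n_1$. So the integrand is at least $\eta(u+\nu/2)-\mu(1+n_1)$. By \eqref{E:round} and concavity, its mean on $[0,s]$ is at least $\eta g_Y-\mu(1+n_1)$, which is positive for $g\gg0$. This proves \eqref{E:main}.

Finally, take $G=\{n_0,\dots,n_0+l-1\}$ with $l\to\infty$ and $n_0/l\to x>0$. Then $v(G)$ tends to
\[
\min_{a>x}\ \frac{a^2}{4\int_x^{x+1}(a-y)_+\,dy}=x+\frac12,
\]
the minimum being attained at $a=2x+1$. The density assertion follows.
\end{proof}

\end{document}
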